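\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{\textbf{The class number one problem for Markoff surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the class numbers of the Markoff surfaces $x^2+y^2+z^2-xyz=k$, in the sense of Ghosh and Sarnak. We prove that there are infinitely many positive and infinitely many negative integers $k$ for which the integral points form exactly one orbit under the Markoff group. For each sign, the number of such $k$ with $|k|\le K$ is $\gg K^{1/4}/(\log K)^{3/2}$. The proof uses a Brauer--Manin obstruction to strong approximation, which forces every integral point to reduce to a singular point modulo a large prime.
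\end{abstract}

\section{Introduction}

Let $\mathcal X$ be an affine scheme of finite type over $\Z$, and let $\Gamma$ be a group of automorphisms of $\mathcal X$. The \emph{class number} of $\mathcal X$ with respect to $\Gamma$ is the cardinality of
$$\Gamma\backslash\mathcal X(\Z).$$
It is zero when there is no integral point. It is one when all the integral points can be generated from a single one. The terminology comes from the quadrics $y^2-4xz=D$, on which $\mathrm{SL}_2(\Z)$ acts through its action on binary quadratic forms. There the class number one problem is Gauss's conjecture that infinitely many real quadratic fields have class number one.

We are interested in the corresponding problem in degree three. For an integer $k$, the \textbf{Markoff surface} $V_k$ is defined by
\begin{equation}\label{eq:markoff}
x^2+y^2+z^2-xyz=k.
\end{equation}
The \emph{Markoff group} $\Gamma$ is generated by the permutations of the coordinates, the changes of sign of two coordinates, and the Vieta involution $(x,y,z)\mapsto(x,y,xy-z)$. We write
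$$\mathfrak h(k):=\#\,\Gamma\backslash V_k(\Z).$$
Markoff \cite{Mar80} proved that the nonzero points of $V_0(\Z)$ form one orbit. His descent was extended by Hurwitz and by Mordell \cite{Mor53}, and $\mathfrak h(k)$ is finite for every $k\ne4$.

Ghosh and Sarnak \cite{GS22} made a systematic study of these class numbers. They call $k$ \emph{generic} if \eqref{eq:markoff} has no congruence obstruction and has no integral solution with a coordinate in $\{0,\pm1,\pm2\}$. For generic $k$ they construct a fundamental set for $\Gamma$, whose number of integral points has average order $(\log|k|)^2$. They also show that $\mathfrak h(k)\to\infty$ for almost all generic $k$, so that small class numbers are rare. Nevertheless, their computations lead them to predict that the number of $0<k\le K$ with any given class number grows like a power of $K$ \cite[Section 10]{GS22}. We record the qualitative part of this prediction.

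\begin{conjecture}\label{conj}
For every integer $t\ge0$, there are infinitely many generic $k$ such that $\mathfrak h(k)=t$.
\end{conjecture}

The case $t=0$ concerns failures of the integral Hasse principle, and it is proved in \cite{GS22}. Loughran and Mitankin \cite{LM21} and Colliot-Th\'el\`ene, Wei and Xu \cite{CTWX20} then studied these failures by means of the Brauer group of $V_k$. As far as we know, no case with $t\ge1$ has been proved, and it was not even known that $\mathfrak h(k)$ can remain nonzero and bounded along an infinite sequence of $k$. The general upper bound in \cite{GS22} is $\mathfrak h(k)\ll_\varepsilon|k|^{1/3+\varepsilon}$ for generic $k$.

Our main result settles the case $t=1$, which is the analogue of Gauss's problem, for both signs of $k$.

\begin{theorem}\label{thm:main}
There are infinitely many positive and infinitely many negative generic integers $k$ such that $\mathfrak h(k)=1$. More precisely, for each choice of sign,
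$$\#\{k \textup{ generic}:\ 0<\pm k\le K,\ \mathfrak h(k)=1\}\gg\frac{K^{1/4}}{(\log K)^{3/2}}$$
as $K\to+\infty$.
\end{theorem}

The surfaces and their generating points are explicit. Throughout the paper we take
$$(d,e)=(2,1)\qquad\text{or}\qquad(d,e)=(-2,3).$$
Let $\mathcal P_d$ be the set of primes $\ell\ge7$ such that $e$ divides $\ell-4$ and $d$ is a square modulo every prime factor of $\ell-4$. For $\ell\in\mathcal P_d$, put
$$k_d(\ell):=4+d\left(\frac{\ell(\ell-4)}{e}\right)^2,$$
and define
$$P_2(\ell):=\big(\ell-2,\ \ell-2,\ 2-\ell(\ell-4)\big),\qquad
P_{-2}(\ell):=\Big(\ell-2,\ \ell-2,\ 2+\frac{\ell(\ell-4)}3\Big).$$

\begin{theorem}\label{thm:family}
Let $\varepsilon>0$. For all primes $\ell\in\mathcal P_d$ with $\ell\le L$, apart from $O_\varepsilon(L^{2/3+\varepsilon})$ exceptions, we have
$$V_{k_d(\ell)}(\Z)=\Gamma\cdot P_d(\ell).$$
\end{theorem}

The closest earlier arguments are in \cite[Section 8]{GS22}, \cite{LM21} and \cite{CTWX20}. They combine quadratic reciprocity with Markoff descent to show that certain surfaces, such as those with $k=4+2\ell^2$ for suitable primes $\ell$, have no integral point. We use the same quaternion algebra and the same combination of tools, on surfaces which do have integral points. Reciprocity then forces all coordinates to be $\pm2$ modulo $\ell$. Since $\ell$ is only of size $|k|^{1/4}$, many candidates remain in the fundamental set. We eliminate them by letting $\ell$ vary. Each candidate defines a conic in $\ell$ and one further variable, and all of these conics but one have very few integral points.

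The paper is organized as follows. Section 2 collects the results that we need on descent, shifted primes and conics. In Section 3 we introduce the quaternion algebra and compute its local invariants. In Section 4 we determine the resulting restriction on integral points and prove the two theorems. Section 5 contains examples and comments on what remains open.

\medskip
\textbf{Notation.} For a place $v$ of $\Q$ and $\alpha,\beta\in\Q^\times$, we denote by $(\alpha,\beta)_v\in\{\pm1\}$ the Hilbert symbol. For its explicit values and the product formula $\prod_v(\alpha,\beta)_v=1$, see \cite[Chapter III]{Ser73}. We write $\mathrm v_p$ for the $p$-adic valuation and $\tau$ for the divisor function. An odd prime $p$ is called \emph{split} if $d$ is a square modulo $p$, and \emph{inert} otherwise. Note that $3$ is split when $d=-2$. Implied constants are absolute, unless a dependence on $\varepsilon$ is indicated.

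\section{Background}

\subsection{Markoff descent}

We use the following part of the reduction theory of Ghosh and Sarnak.

\begin{theorem}[{\cite[Theorem 1.1]{GS22}}]\label{thm:descent}
Let $k$ be generic.
\begin{enumerate}
\item[(1)] If $k\ge5$, every $\Gamma$-orbit in $V_k(\Z)$ contains a point $(-u_1,u_2,u_3)$ with $3\le u_1\le u_2\le u_3$.
\item[(2)] If $k<0$, every $\Gamma$-orbit in $V_k(\Z)$ contains a point $(u_1,u_2,u_3)$ with $3\le u_1\le u_2\le u_3\le\frac12u_1u_2$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:descent}
Let $k\ge5$ or $k<0$. Assume that $V_k(\Z)$ is nonempty and that all coordinates of all its points have absolute value at least $5$. Then every $\Gamma$-orbit in $V_k(\Z)$ contains a point $(x,y,z)$ with
$$|x|\le|y|\qquad\text{and}\qquad|x|\,y^2\le\tfrac52|k|.$$
\end{corollary}

\begin{proof}
The assumptions imply that $k$ is generic. Take the point given by Theorem \ref{thm:descent}. If $k\ge5$, then
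$$u_1u_2^2\le u_1u_2u_3\le u_1^2+u_2^2+u_3^2+u_1u_2u_3=k.$$
Suppose that $k<0$. The function $z\mapsto z^2-u_1u_2z$ is decreasing for $z\le\frac12u_1u_2$, so
$$k\le u_1^2+2u_2^2-u_1u_2^2\le-(u_1-3)u_2^2.$$
Since $u_1\ge5$, we have $u_1-3\ge\frac25u_1$, and the result follows.
\end{proof}

\subsection{Shifted primes}

The next result rests on Iwaniec's half-dimensional sieve \cite{Iwa72}. We quote the version for primitive representations given by Fuchs, Hsu, Rickards, Schindler and Stange.

\begin{theorem}[{\cite[Theorem 1.1(1)]{FHRSS25}}]\label{thm:sieve}
Let $f$ be a primitive integral binary quadratic form of nonsquare discriminant $D$, positive definite if $D<0$, whose first coefficient is prime to $2D$. Let $A\ne0$ and $B\ge1$ be coprime integers, and assume that $2\mid AB$ or $D\not\equiv5\pmod8$. Then the number of primes $\ell\le L$ of the form
$$\ell=Bf(u,v)+A,\qquad u,v\in\Z,\quad\gcd(u,v)=1,$$
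is $\asymp L/(\log L)^{3/2}$ as $L\to+\infty$, with constants depending on $f$, $A$ and $B$.
\end{theorem}

\begin{corollary}\label{cor:primes}
We have $\#\{\ell\in\mathcal P_d:\ell\le L\}\gg L/(\log L)^{3/2}$ as $L\to+\infty$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:sieve} with $f=u^2-dv^2$, $A=4$ and $B=e$. Let $\ell=e(u^2-dv^2)+4\ge7$ be a prime, with $\gcd(u,v)=1$. Then $u^2-dv^2$ is odd. A prime $p$ dividing $u^2-dv^2$ cannot divide $v$, so $d\equiv(u/v)^2\pmod p$ and $p$ is split. Any prime factor of $e$ is also split. Hence $\ell\in\mathcal P_d$.
\end{proof}

\subsection{Integral points on conics}

The following estimate is standard. We give the proof because uniformity in the coefficients is essential for us.

\begin{lemma}\label{lem:conic}
Let $T\ge2$, and let $A,\Delta$ be integers with $1\le A\le T$ and $1\le|\Delta|\le T$. Then the equation
$$U^2-AW^2=\Delta$$
has $O_\varepsilon(T^\varepsilon)$ integral solutions with $|U|,|W|\le T$.
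\end{lemma}

\begin{proof}
Put $\xi=U+W\sqrt A$ and $\xi'=U-W\sqrt A$, so that $\xi\xi'=\Delta$. If $A$ is a square, then $\xi$ is an integer dividing $\Delta$, and it determines the solution. There are at most $2\tau(|\Delta|)$ solutions in this case.

Otherwise, $\xi$ generates an ideal of norm $|\Delta|$ in the ring of integers of the real quadratic field $\Q(\sqrt A)$. There are at most $\tau(|\Delta|)$ such ideals. As $|\xi|,|\xi'|\le2T^2$ and $|\xi\xi'|\ge1$, we have
$$(2T^2)^{-1}\le|\xi|\le2T^2.$$
The fundamental unit of a real quadratic field is at least $(1+\sqrt5)/2$. Each ideal therefore has $O(\log T)$ generators in this range. We conclude by the divisor bound.
\end{proof}

\section{A quaternion algebra on Markoff surfaces}

In this section $\nu\ge3$ is an odd integer and $k=4+d\nu^2$. Thus $k\ge5$ if $d=2$, and $k<0$ if $d=-2$. Equation \eqref{eq:markoff} is equivalent to
\begin{equation}\label{eq:norm}
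(2z-xy)^2-4d\nu^2=(x^2-4)(y^2-4),
\end{equation}
and to the equations obtained from this one by permuting $x,y,z$.

We consider the quaternion algebra
$$\mathcal A=(x^2-4,\,d).$$
It defines a class in the Brauer group of $V_k$ over $\Q$, a group which is computed in \cite{LM21} and \cite{CTWX20}. We only need its values at integral points. These are known from the same papers and from \cite[Section 8]{GS22}, and we compute them directly.

\begin{lemma}\label{lem:sym}
Let $(x,y,z)\in V_k(\Z)$. Then none of $x,y,z$ is equal to $\pm2$, and for every place $v$ we have
$$(x^2-4,d)_v=(y^2-4,d)_v=(z^2-4,d)_v.$$
\end{lemma}

\begin{proof}
Since $d$ is not a square, the left-hand side of \eqref{eq:norm} is a nonzero norm from $\Q(\sqrt d)$. Hence $(x^2-4)(y^2-4)\neq 0$ and $((x^2-4)(y^2-4),d)_v=1$. The same holds for the other pairs of coordinates.
\end{proof}

For $P\in V_k(\Z)$, we denote this common value by $\mathcal A_v(P)$.

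\begin{proposition}\label{prop:local}
Let $P=(x,y,z)\in V_k(\Z)$.
\begin{enumerate}
\item[(1)] We have $\mathcal A_\infty(P)=1$.
\item[(2)] We have $\mathcal A_2(P)=-1$.
\item[(3)] If $p$ is an odd prime with $\mathcal A_p(P)=-1$, then $p$ is inert and divides each of $\nu$, $x^2-4$, $y^2-4$ and $z^2-4$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) This is clear if $d=2$. If $d=-2$, then $k<0$. For $|x|\le2$ the form $y^2-xyz+z^2$ is positive semidefinite, which contradicts \eqref{eq:markoff}. Hence $x^2-4>0$.

(2) Since $k\equiv2\pmod4$, the coordinates of $P$ are not all even. By Lemma \ref{lem:sym} we may assume that $x$ is odd. Then $x^2-4\equiv5\pmod8$, and $\mathcal A_2(P)=(5,\pm2)_2=-1$.

(3) If $p$ is split, then $d$ is a square in $\Q_p$ and the symbol is trivial. So $p$ is inert, and $(\alpha,d)_p=(-1)^{\mathrm v_p(\alpha)}$ for all $\alpha\in\Q^\times$. By Lemma \ref{lem:sym}, $p$ divides $x^2-4$, $y^2-4$ and $z^2-4$. Now \eqref{eq:norm} gives $(2z-xy)^2\equiv4d\nu^2\pmod p$. As $d$ is not a square modulo $p$, this forces $p\mid\nu$.
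\end{proof}

\section{The Brauer--Manin obstruction and the class number}

For $\ell\in\mathcal P_d$, we now put
$$n=\ell-4,\qquad\nu=\frac{\ell n}{e},\qquad k=k_d(\ell)=4+d\nu^2.$$
Then $\nu\geq 7$ is an odd integer, and all its prime factors other than $\ell$ are split. We also have
\begin{equation}\label{eq:size}
|k|\le4+2\ell^2(\ell-4)^2\le2\ell^4.
\end{equation}

\subsection{The obstruction at the prime $\ell$}

We first check that our surfaces have integral points.

\begin{lemma}\label{lem:point}
The point $P_d(\ell)$ belongs to $V_k(\Z)$.
\end{lemma}

\begin{proof}
For $x=y=\ell-2$ we have $x^2-4=\ell n$, and so
$$x^2+y^2+z^2-xyz-4=(z-2)(z+2-x^2)=(z-2)(z-2-\ell n).$$
For $z-2=-\ell n$ this equals $2\ell^2n^2$. For $z-2=\ell n/3$ it equals $-2\ell^2n^2/9$. In each case the value is $d\nu^2$.
\end{proof}

So $\mathcal A$ does not obstruct the integral Hasse principle. It does obstruct strong approximation, by allowing only four residue classes modulo $\ell$. These are the four singular points of the Cayley cubic $V_4$ over $\mathbb F_\ell$.

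\begin{proposition}\label{prop:singular}
Every point of $V_k(\Z)$ is congruent modulo $\ell$ to one of
$$(2,2,2),\qquad(2,-2,-2),\qquad(-2,2,-2),\qquad(-2,-2,2).$$
All its coordinates have absolute value at least $\ell-2$. In particular, $k$ is generic.
\end{proposition}

\begin{proof}
Let $P\in V_k(\Z)$. By the product formula and parts (1) and (2) of Proposition \ref{prop:local}, there is an odd prime $p$ with $\mathcal A_p(P)=-1$. By part (3), $p$ is an inert prime factor of $\nu$, so $p=\ell$. Part (3) also gives
$$P\equiv(2\epsilon_1,2\epsilon_2,2\epsilon_3)\pmod\ell,\qquad\epsilon_i\in\{\pm1\}.$$
Reducing \eqref{eq:markoff} modulo $\ell$, we get $12-8\epsilon_1\epsilon_2\epsilon_3\equiv4\pmod\ell$. Since $\ell$ is odd, $\epsilon_1\epsilon_2\epsilon_3=1$.

By Lemma \ref{lem:sym}, no coordinate is equal to $\pm2$, so each has absolute value at least $\ell-2\geq 5$. Together with Lemma \ref{lem:point}, this shows that $k$ is generic.
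\end{proof}

\subsection{From orbits to conics}

For nonzero integers $a$ and $b$, define
\begin{equation}\label{eq:F}
F_{a,b}(X):=e^2ab\,(aX+4a+4)(bX+4b+4)+4dX^2\in\Z[X].
\end{equation}
This polynomial does not depend on $\ell$.

\begin{proposition}\label{prop:orbits}
Suppose that $V_k(\Z)\ne\Gamma\cdot P_d(\ell)$. Then there are integers $a,b$ with
$$1\le|a|\le|b|,\qquad|a|\,b^2\le14\ell,\qquad(a,b)\ne(-1,-1),$$
such that $F_{a,b}(\ell-4)$ is the square of an integer.
\end{proposition}

\begin{proof}
Take an orbit which does not contain $P_d(\ell)$. By Proposition \ref{prop:singular}, we may apply Corollary \ref{cor:descent}. With \eqref{eq:size}, it gives a point $(x,y,z)$ in this orbit such that
$$|x|\le|y|\qquad\text{and}\qquad|x|\,y^2\le5\ell^4.$$
Changing two signs affects neither the orbit nor these inequalities. By Proposition \ref{prop:singular}, we may thus assume that $(x,y,z)\equiv(2,2,2)\pmod\ell$. Write
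$$x=2+\ell a,\qquad y=2+\ell b.$$
The integers $a$ and $b$ are nonzero by Lemma \ref{lem:sym}.

If $|a|>|b|$, then $|x|\ge\ell|b|+\ell-2>\ell|b|+2\ge|y|$, a contradiction. Hence $|a|\le|b|$. Since $\ell\ge7$, we have $|x|\ge\frac57\ell|a|$ and $|y|\ge\frac57\ell|b|$. Therefore
$$|a|\,b^2\le(7/5)^3\cdot5\ell\le14\ell.$$

Suppose that $a=b=-1$. Changing the signs of $x$ and $y$ gives the point $(\ell-2,\ell-2,z)$, which has the same first two coordinates as $P_d(\ell)$. For fixed first two coordinates, \eqref{eq:markoff} is a monic quadratic equation in the third, and its roots are exchanged by the Vieta involution. So our point lies in $\Gamma\cdot P_d(\ell)$, contrary to the choice of the orbit.

Finally, $2z-xy\equiv0\pmod\ell$, so $w:=e(2z-xy)/\ell$ is an integer. We have
$$x^2-4=\ell a(\ell a+4)=\ell a(an+4a+4),$$
and similarly for $y$. Multiplying \eqref{eq:norm} by $e^2/\ell^2$ gives $w^2=F_{a,b}(n)$.
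\end{proof}

The excluded polynomial $F_{-1,-1}=(e^2+4d)X^2$ equals $9X^2$ or $X^2$, so all its values are squares. The next lemma shows that every other pair $(a,b)$ behaves very differently.

\begin{lemma}\label{lem:few}
Let $L\ge7$, and let $a,b$ be nonzero integers with $|ab|\le14L$ and $(a,b)\ne(-1,-1)$. Then the number of integers $1\le m\le L$ for which $F_{a,b}(m)$ is a square is $O_\varepsilon(L^\varepsilon)$, uniformly in $a$ and $b$.
\end{lemma}

\begin{proof}
Expanding \eqref{eq:F}, we find $F_{a,b}=AX^2+BX+C$, where
$$A=e^2a^2b^2+4d,\qquad B=4e^2ab(2ab+a+b),\qquad C=16e^2ab(a+1)(b+1).$$
We have $A\ge e^2+4d\ge1$, and $A,B,C$ are all $O(L^2)$. From the identity
$$(2ab+a+b)^2-4ab(a+1)(b+1)=(a-b)^2$$
we obtain
\begin{equation}\label{eq:disc}
\Delta:=B^2-4AC=16\Big(\big(e^2ab(a-b)\big)^2-dC\Big).
\end{equation}

\emph{Case 1: $\Delta\ne0$.} The equation $w^2=F_{a,b}(m)$ can be written as
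$$(2Am+B)^2-A(2w)^2=\Delta.$$
For $1\le m\le L$, the integers $A$, $\Delta$, $2Am+B$ and $2w$ are all $O(L^4)$. Moreover, $2Am+B$ determines $m$. The result follows from Lemma \ref{lem:conic}.

\emph{Case 2: $\Delta=0$.} If $a=b$, then \eqref{eq:disc} gives $C=0$, so $a=b=-1$, which is excluded. Hence $a\ne b$, and \eqref{eq:disc} shows that $dC$ is a nonzero square. Since $4AC=B^2$ and $A\ne0$, it follows that $A\in d\,\Q^{\times2}$. In particular $A$ is not a rational square. Thus
$$F_{a,b}(m)=A\Big(m+\frac B{2A}\Big)^2$$
is a square only when it vanishes, which happens for at most one $m$.
\end{proof}

\subsection{Counting results}

\begin{proof}[Proof of Theorem \ref{thm:family}]
We may assume that $L\ge7$. Let $\mathcal R$ be the set of pairs of integers $(a,b)\ne(-1,-1)$ with $1\le|a|\le|b|$ and $|a|\,b^2\le14L$. Such a pair satisfies $|a|\le(14L)^{1/3}$ and $|ab|\le14L$, and
$$\#\mathcal R\le4\sum_{1\le j\le(14L)^{1/3}}\Big(\frac{14L}{j}\Big)^{1/2}\ll L^{1/2}\cdot L^{1/6}=L^{2/3}.$$
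Let $\ell\le L$ be a prime in $\mathcal P_d$ with $V_{k_d(\ell)}(\Z)\ne\Gamma\cdot P_d(\ell)$. By Proposition \ref{prop:orbits}, $F_{a,b}(\ell-4)$ is a square for some $(a,b)\in\mathcal R$. By Lemma \ref{lem:few}, each pair accounts for $O_\varepsilon(L^\varepsilon)$ values of $\ell$. The number of exceptional primes is therefore $O_\varepsilon(L^{2/3+\varepsilon})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $d\in\{2,-2\}$ with the required sign, and put $L=(K/2)^{1/4}$. By Corollary \ref{cor:primes} and Theorem \ref{thm:family} with $\varepsilon=1/12$, the number of primes $\ell\in\mathcal P_d$ with $\ell\le L$ and $\mathfrak h(k_d(\ell))=1$ is at least
$$c\,\frac L{(\log L)^{3/2}}-O(L^{3/4})\gg\frac{K^{1/4}}{(\log K)^{3/2}},$$
for some constant $c>0$ and all large $K$. The integers $k_d(\ell)$ are pairwise distinct, because $\ell(\ell-4)$ is increasing for $\ell\ge7$. They have the sign of $d$, they satisfy $|k_d(\ell)|\le K$ by \eqref{eq:size}, and they are generic by Proposition \ref{prop:singular}.
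\end{proof}

\section{Further remarks}

\subsection{Some examples}

For a given $\ell$, Proposition \ref{prop:singular} and Theorem \ref{thm:descent} reduce the computation of the class number to a short list of cases. We carry this out for the smallest prime in each of the two families.

\begin{example}
Take $d=-2$ and $\ell=7$, so that $k=-94$. In Theorem \ref{thm:descent}(2), the $u_i$ belong to $\{5,9,12,16,\dots\}$. The inequality $(u_1-3)u_2^2\le94$ from the proof of Corollary \ref{cor:descent} forces $u_1=u_2=5$. Hence $V_{-94}(\Z)=\Gamma\cdot(5,5,9)$.
\end{example}

\begin{example}
Take $d=2$ and $\ell=11$, so that $k=11862$. In Theorem \ref{thm:descent}(1), the $u_i$ belong to $\{9,13,20,24,31,35,\dots\}$, and $u_1u_2^2\le11862$. This leaves eleven pairs $(u_1,u_2)$. By \eqref{eq:norm}, the integer $392+(u_1^2-4)(u_2^2-4)/121$ must be a square. Its values on these pairs, taken in lexicographic order, are
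$$441,\ 497,\ 644,\ 756,\ 1001,\ 1169,\ 617,\ 932,\ 1172,\ 1688,\ 2264.$$
Only the first is a square. Hence $V_{11862}(\Z)=\Gamma\cdot(9,9,-75)$.
\end{example}

\subsection{Geometric meaning and other class numbers}

The integers $k_d(\ell)$ are congruent to $2$ modulo $4$, so they are not squares. The unique orbit in Theorem \ref{thm:family} is therefore infinite and Zariski dense; see \cite[Section 1]{GS22}. Thus the integral points on these surfaces have the same structure as the nonzero solutions of Markoff's original equation.

For $k<0$, the real points of $V_k$ with positive coordinates parametrize the marked hyperbolic one-holed tori whose geodesic boundary has length $\lambda$, where $2\cosh(\lambda/2)=2-k$; see \cite{Gol03}. The integral points correspond to the tori all of whose holonomy traces are integers. By Theorem \ref{thm:main}, there are infinitely many boundary lengths for which exactly one such torus exists, up to isometry.

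Our lower bound is much smaller than the frequency suggested by the computations in \cite{GS22}, and we do not claim that its exponent is optimal. Conjecture \ref{conj} remains open for $t\ge2$. In our families only the pair $(a,b)=(-1,-1)$ gives a conic with many integral points, so a different construction would be needed to obtain a prescribed class number greater than one.

\end{document}
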